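# Approximate Convex Hulls under Merging

Claude

*Autonomous unpublished manuscript*

## Abstract

An $\epsilon$-kernel of a set of $n$ points in $\mathbb{R}^d$ is a subset that preserves the extent of the set in every direction, up to an $\epsilon$ fraction of its width. Kernels of size $O(\epsilon^{-(d-1)/2})$ always exist. When the data is distributed, one wants to merge kernels repeatedly with no growth in size or error. Agarwal, Cormode, Huang, Phillips, Wei and Yi (2012) achieved this when the rough shape of the data is known in advance, and left the general case open.

We show that no deterministic summary achieves it. For every $d\ge2$ and all large $n$, a mergeable $\epsilon$-kernel must store $\Omega(\epsilon^{-(d-1)/2}\log\log n)$ points, even with unlimited auxiliary memory. In the plane we give a matching algorithm, so the optimal size is $\Theta(\epsilon^{-1/2}\log\log n)$ for $n\ge 2^{1/\epsilon}$. In contrast, streaming costs only a constant factor. We maintain an $\epsilon$-kernel in one pass with optimal space $O(\epsilon^{-(d-1)/2})$ in every fixed dimension, removing a factor $\log\frac1\epsilon$ from the best known bound for $d\ge3$.

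# 1 Introduction

*Can approximate convex hulls be merged indefinitely without becoming larger or less accurate?* Sums, maxima and linear sketches can be. They can therefore be computed on pieces of a data set and combined in any order.

We study this question for $\epsilon$-kernels [2], the standard coresets for diameter, width, bounding boxes and other extent measures. In the paper that introduced mergeable summaries, Agarwal et al. [1] gave mergeable $\epsilon$-kernels of size $O(\epsilon^{-(d-1)/2})$ under one assumption: all parties share a reference frame in which the data is fat. They left open whether this assumption can be removed.

Our starting point is the work of Blum, Braverman, Kumar, Lang and Yang [6] on a different problem, that of streaming additive hulls of nearly instance-optimal size. They store one maximizer for each direction in a small family, and in their multipass algorithm they refine and prune this family. Maximizers merge exactly, so error is incurred only when the family changes. We show how to pay for these changes. Their lower bound stacks layers of points so that the errors caused by discarded points add up. We stack whole summaries instead.

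## 1.1 Our Contributions

In Section 3, we prove that every deterministic mergeable $\epsilon$-kernel in dimension $d\ge2$ stores
$$\Omega\Big(\epsilon^{-(d-1)/2}\log\frac{\log n}{\log(1/\epsilon)}\Big)$$
points. This answers the question of [1] negatively for deterministic summaries: no function of $\epsilon$ and $d$ bounds the size. To our knowledge, no lower bound beyond the offline size was known.

In Section 4, we give a one-pass streaming algorithm with space $O(\epsilon^{-(d-1)/2})$. This matches the offline size, so merging is strictly harder than streaming.

In Section 5, we give a mergeable $\epsilon$-kernel in $\mathbb{R}^2$ of size $O(\epsilon^{-1/2}\log(\epsilon^{-1}\log n))$. It handles arbitrary merge trees and needs no advance knowledge of the data or of $n$. It matches the lower bound when $n\ge2^{1/\epsilon}$.

## 1.2 Related Work

**Offline Kernels.** Agarwal, Har-Peled and Varadarajan [2] proved the size bound $O(\epsilon^{-(d-1)/2})$, which is tight for points on a sphere. It rests on the nearest-point constructions of Dudley [10] and of Bronshteyn and Ivanov [7]. Our Lemma 4.1 adapts these to thin boxes. Arya and Mount [5] prove sharp offline bounds for thin bodies.

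**Streaming Kernels.** Chan [8] obtained space independent of $n$. Agarwal and Yu [4] reached the optimal $O(\epsilon^{-1/2})$ in the plane. For $d\ge3$, the best bound we know of is Zarrabi-Zadeh's $O(\epsilon^{-(d-1)/2}\log\frac1\epsilon)$ [13, 12], which is occasionally quoted without the logarithm. We borrow doubling epochs and the projection of old points from these works. Our addition is to shrink each epoch geometrically as it ages.

**Mergeable Kernels.** Without a common frame, the general merge-and-reduce method (see [12]) multiplies the size by a power of $\log n$. Our lower bound uses invariant means [11]. Its commutator step is similar in spirit to the collapse of the center in embeddings of the Heisenberg group [9].

# 2 Preliminaries

Hidden constants depend only on $d$, logarithms are binary, and a word holds one real number. We write $\mathcal C(P)$ for the convex hull of $P$.

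▶ **Definition 2.1.** For a finite $P\subseteq\mathbb{R}^d$ and $u\in\mathbb{R}^d$, let $\omega_u(P)=\max_{p\in P}u\cdot p$ and $w_u(P)=\omega_u(P)+\omega_{-u}(P)$. A subset $S\subseteq P$ is an *$\epsilon$-kernel* of $P$ if $\omega_u(P)-\omega_u(S)\le\epsilon\, w_u(P)$ for all $u$.

This is the definition of [3]. It agrees with that of [2] up to a factor 2 in $\epsilon$. It is affine invariant, and a union of $\epsilon$-kernels is an $\epsilon$-kernel of the union. For $\epsilon\le1/4$ it implies
$$w_u(P)\le2w_u(S)\qquad\text{and}\qquad\omega_u(P)-\omega_u(S)\le2\epsilon\,w_u(S).\tag{1}$$

## 2.1 Merging Model

A *summary* of a multiset $P$ consists of a *stored set* $S\subseteq P$ and auxiliary data. A *mergeable $\epsilon$-kernel* consists of two deterministic rules. One summarizes a single point. The other turns any summaries of $P_1$ and $P_2$, with stored sets $S_1$ and $S_2$, into a summary of $P_1\uplus P_2$ with stored set $S\subseteq S_1\cup S_2$. Thus, as in [6], a discarded point cannot be stored again.

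Each summary arises from a binary *merge tree* with one point at each leaf. For every such tree, $S$ must be an $\epsilon$-kernel of $P$.

Our lower bound counts only $|S|$. The auxiliary data is free, and may even record the entire subtree. Our upper bounds count all words.

# 3 Lower Bounds

▶ **Theorem 3.1.** *For each $d\ge2$ there is $c>0$ such that the following holds for $0<\epsilon\le c$ and $n\ge\epsilon^{-1/c}$. Every mergeable $\epsilon$-kernel in $\mathbb{R}^d$ stores at least*
$$c\,\epsilon^{-(d-1)/2}\log\frac{\log n}{\log(1/\epsilon)}$$
*points on some merge tree of depth at most $\log n$, and hence on at most $n$ input points.*

**Proof.** The proof is given in Appendix A. ◀

Here is the idea. Seen from far away horizontally, a summary looks like a vertical segment with a discarded point hidden above it. Let $E(\lambda)$ be the typical height that can be hidden above a segment of length $\lambda$. Correctness forces $E(\lambda)\le2\epsilon\lambda$.

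Arrange many summaries as vertical chords of a lens of thickness $\lambda$, and merge them. A chord at distance $\rho$ from the axis has length $\lambda-2\rho^2$, and the lens has width $\lambda+2\rho^2$ in the direction normal to it at the top of the chord. Suppose fewer than $M/2$ points are kept at distances of order $\rho$. Then the hidden height grows by about $\rho^2M^{-2/(d-1)}$, so $E$ has slope about $M^{-2/(d-1)}$ or more, *whatever $\rho$ is*. Hence each of the scales $\rho=2^{-1},\dots,2^{-L}$ needs $\Omega(\epsilon^{-(d-1)/2})$ points. Exploiting the finest scale takes about $4^L$ rounds of merging, which permits $L\approx\frac12\log\log n$.

# 4 Streaming Algorithm

We first note that in a thin box, a smaller fixed family of maximizers suffices. The proof is in Appendix B.

▶ **Lemma 4.1.** *Let $d\ge2$ and $0<\epsilon\le\eta\le1$. There is an explicit family of $O(\eta^{1/4}\epsilon^{-(d-1)/2})$ quadratic functions with the following property. If $P\subseteq[-1,1]^{d-1}\times[-\eta,\eta]$ and $S\subseteq P$ contains a maximizer over $P$ of each function, then $\omega_u(P)-\omega_u(S)\le d\epsilon\|u\|_\infty$ for all $u$.*

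Next we remove the bounds on the coordinates one at a time. For $0\le j\le d$, let
$$N_j(u,P)=\sum_{i\le j}|u_i|+\max_{p\in P}\Big|\sum_{i>j}u_ip_i\Big|.$$

▶ **Lemma 4.2.** *For $d\ge1$ and $0\le j\le d$, there is a one-pass algorithm $\mathcal A(d,j)$ for streams $P\subseteq[-1,1]^j\times\mathbb{R}^{d-j}$ that uses $O(\epsilon^{-(d-1)/2})$ words and maintains $S\subseteq P$ with $\omega_u(P)-\omega_u(S)=O(\epsilon)N_j(u,P)$ for all $u$.*

**Proof.** We induct on $d$, and downward on $j$. For $d=1$, keep the minimum and the maximum. For $j=d\ge2$, keep the maximizers of Lemma 4.1 with $\eta=1$. Otherwise, write $p=(x,t,y)$ with $x\in[-1,1]^j$ and $t\in\mathbb{R}$. A transformed point always carries its original, and we report originals.

**Step 1: The algorithm.** We keep a *pivot* $(t^*,y^*)$, initially with $t^*=0$, and one *residual* instance of $\mathcal A(d-1,j)$. A point with $|t|>2|t^*|$ supplies a new pivot $(t,y)$ and starts a new *epoch*. Points before the first epoch have $t=0$, and we feed $(x,y)$ to the residual instance. Each epoch feeds its points to a fresh instance of $\mathcal A(d,j+1)$ through the map
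$$T(p)=\big(x,\ t/(2t^*),\ \tilde y\big),\qquad\tilde y=y-(t/t^*)y^*.$$

When an epoch ends, the points stored by its instance become a *block*. A block has age $i$ if $i$ later epochs have started. Under the current map $T$, its points then have coordinate $j+1$ in $[-2^{-i},2^{-i}]$. At the start of each epoch, we process every block according to its age $i$, using the new map $T$.

- If $2^{-i}\ge\epsilon$, we *shrink* the block. Among its vectors $\tilde y$, choose a basis of their span of maximum volume. By Cramer's rule, all coefficients in this basis lie in $[-1,1]$. Use these coefficients, padded with zeros, in place of $\tilde y$. Keep only the maximizers of Lemma 4.1 for $\eta=2^{-i}$ and accuracy $\epsilon_i=\epsilon2^{-i/(4d)}$, with $j+1$ as the thin coordinate.
- If $2^{-i}<\epsilon$, we *retire* the block: we feed its points $(x,\tilde y)$ to the residual instance and delete it.

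**Step 2: Space.** A block of age $i$ has size $O(2^{-i/4}\epsilon_i^{-(d-1)/2})=O(2^{-i/8}\epsilon^{-(d-1)/2})$. These bounds form a geometric series, and only two recursive instances exist at a time.

**Step 3: Error.** Fix $u=(u_x,u_t,u_y)$, and let $N=N_j(u,P)$ for the whole stream so far. For any pivot used, $u\cdot p=u'\cdot T(p)$, where $u'=(u_x,u'_t,u_y)$ and $u'_t=2(u_tt^*+u_y\cdot y^*)$. We have $|u_t'|\le2N$. Every point mapped by $T$ has $|t|\le2|t^*|$, and hence $|u_y\cdot\tilde y|\le3N$.

Consider the epoch containing a maximizer of $u$. Its instance loses $O(\epsilon)N$ by induction. The shrinkings of its block lose at most $\sum_i3d\epsilon_iN=O(\epsilon)N$. Every point fed to the residual instance has a value in direction $(u_x,u_y)$ within $2\epsilon N$ of the value of its original in direction $u$. That instance loses $O(\epsilon)N$ by induction. The total is $O(\epsilon)N$. If the maximizer precedes the first epoch, only the last two losses occur. ◀

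▶ **Theorem 4.3.** *For every fixed $d$, a deterministic one-pass algorithm maintains an $\epsilon$-kernel of a stream in $\mathbb{R}^d$ using $O(\epsilon^{-(d-1)/2})$ words.*

**Proof.** Take the first point as the origin, so that $N_0(u,P)\le w_u(P)$. Run $\mathcal A(d,0)$ with $\epsilon$ divided by a suitable constant. ◀

▶ **Corollary 4.4.** *Given an upper bound $n$ on the number of points, there is a mergeable $\epsilon$-kernel in $\mathbb{R}^d$ of size $O((\epsilon^{-1}\log n)^{(d-1)/2})$.*

**Proof.** A summary is a state of the streaming algorithm with accuracy $\epsilon'=\epsilon/(1+\log n)$. To merge, feed the stored points of the side with fewer input points into the other side. The resulting stream consists of one point and kernels of sets of size at most $|P|/2$. By induction, the stored set is a $(1+\log|P|)\epsilon'$-kernel of $P$. ◀

# 5 2D Mergeable Algorithm

We describe how to handle the directions $(a,1)$ with $a\in\mathbb{R}$. A copy reflected in the $x$-axis handles the directions $(a,-1)$.

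For $p=(x_p,y_p)$, let $\ell_p(a)=y_p+ax_p$. For a finite set $U$, put
$$h(a)=\omega_{(a,1)}(U),\qquad w(a)=w_{(a,1)}(U),\qquad s=\min_aw(a).$$
By linear programming duality, $s$ is the length of a longest vertical segment in $\mathcal C(U)$. Such a segment lies in the hull of at most four points of $U$, which we call its *witnesses*. If $z$ is the upper end of any vertical segment of length at least $b$ in $\mathcal C(U)$, then
$$h(a)-(w(a)-b)\le\ell_z(a)\le h(a).\tag{2}$$

We will approximate direction $a$ with error $\epsilon(w(a)-s)$, which can be far below $\epsilon w(a)$. This lets us charge successive errors to the growth of $s$. Fix $\delta\in(0,1]$ and let $M=\lceil\epsilon^{-1/2}\rceil$.

▶ **Definition 5.1.** A *box* is a tuple $(\gamma,\sigma,\alpha,\xi)$. Here $\gamma$ and $|\sigma|$ are integer powers of 2, and $(\gamma,\sigma)$ is the *shape* of the box. With $r=\gamma/|\sigma|$, we require $\alpha\in\frac r{16}\mathbb{Z}$ and $\xi\in\frac{|\sigma|}{16}\mathbb{Z}$. Put
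$$I=[\alpha,\alpha+\tfrac r{16}),\qquad J=[\xi,\xi+\tfrac{|\sigma|}{16}),\qquad J'=\{x:\tfrac12\le(\xi-x)/\sigma\le3\}.$$
The *top* $p$ of the box maximizes $\ell_p(\alpha)$ over $p\in U$ with $x_p\in J$. Its *bottom* $q$ minimizes $\ell_q(\alpha)$ over $q\in U$ with $x_q\in J'$. The box is *active* if both exist, $\epsilon\delta s/16\le\gamma\le s/\epsilon$, and some $a\in I$ satisfies
$$\ell_p(a)-\ell_q(a)\ge s+\gamma/2\qquad\text{and}\qquad w(a)\le s+16\gamma.\tag{3}$$

▶ **Definition 5.2.** Split $I$ and $J$ into $M$ equal intervals each, numbered from left to right. A *cell* is a pair $(I_i,J_j)$, and its area is $A=\gamma/(256M^2)$. Its *maximizer* $p$ maximizes $\ell_p(\min I_i)$ over $p\in U$ with $x_p\in J_j$. The cell is *live* if $p$ exists and $\ell_p(a)\ge h(a)-A$ for some $a\in I_i$.

Boxes do not cover directions where $w(a)-s$ is tiny. For these we use *buffers*. A buffer is an instance of Theorem 4.3 with accuracy $\epsilon$, labeled by a number called its *base*. A summary holds its stored set, its number of input points, and at most two buffers for each copy. A leaf stores its point and has no buffers.

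---

**Algorithm 1** Input: two summaries with $n$ input points in total. Output: their merge.

1. Let $U$ be the union of the two stored sets, and let $\delta=(1+\log n)^{-2}$.
2. Store a leftmost and a rightmost point of $U$, and witnesses of a longest vertical segment of $\mathcal C(U)$. Let $z$ be the upper end of this segment.
3. For each active box, store its top, its bottom, and the maximizers of its live cells.
4. Inherit the buffers of the summary with more input points, breaking ties arbitrarily. Drop the other buffers.
5. If there is no buffer, or the newest has base $b$ with $s>(1+\delta)b$, open a buffer with base $s$. Keep only the two newest buffers.
6. Feed $z$ to the newest buffer, with its witnesses attached. Store the witnesses of all points held by the buffers.
7. Repeat Lines 2–6 for the reflected copy, using the same $U$.

---

The next four lemmas are proved in Appendix C. The first two bound the size.

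▶ **Lemma 5.3.** *There are $O(\log\frac2{\epsilon\delta})$ active boxes.*

▶ **Lemma 5.4.** *Each box has at most $6M$ live cells.*

To bound the error, assume $\epsilon\le1/4$. Fix $a$ and a path $v_0,\dots,v_T$ from a leaf to the root. Let $U_t,s_t,n_t,\delta_t$ be the values at $v_t$, where $U_0$ consists of the point at the leaf. Let $h_t$ and $w_t$ be $h(a)$ and $w(a)$ for $U_t$, and put $g_t=w_t-s_t$. Let $h_{T+1}$ be $h(a)$ for the stored set of the root. By Line 2, $s_t$ is nondecreasing.

Let $t_0\le T$ be the last time with $s_{t_0}\le\epsilon w_{t_0}$. It exists because $s_0=0$. We cut the times after $t_0$ into *phases*. A phase starting at $t\le T$ is

- *wide*, with weight $\mu=g_t$, if $g_t>\epsilon\delta_ts_t$;
- *narrow*, with weight $\mu=\delta_ts_t$, otherwise.

It ends, and the next phase starts, at the first $t'\in(t,T]$ for which one of the following holds:

- **(a)** $s_{t'}>s_t+\mu/32$;
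- **(b)** $g_{t'}>2\mu$;
- **(c)** the phase is narrow and $n_{t'}\ge2n_t$.

If there is no such time, it ends at $t'=T+1$.

▶ **Lemma 5.5.** *In a wide phase, $h_{t'}\ge h_t-\epsilon\mu$.*

▶ **Lemma 5.6.** *In a narrow phase, $h_{t'}\ge h_t-9\epsilon\mu$.*

▶ **Theorem 5.7.** *There is a mergeable $\epsilon$-kernel in $\mathbb{R}^2$ that uses $O(\epsilon^{-1/2}\log(\epsilon^{-1}\log n))$ words for $n\ge4$ points.*

**Proof.** The size bound follows from Lemmas 5.3 and 5.4 and Theorem 4.3. Let $K=614$ and $\epsilon\le1/(4K)$. We show by induction on the merge tree that the stored set is a $K\epsilon$-kernel of the input $P$. Rescaling $\epsilon$ then proves the theorem.

The directions $(\pm1,0)$ are preserved exactly, so by symmetry it suffices to treat $u=(a,1)$. Let $W=w_u(P)$, and take the path from the leaf of a maximizer $p$ of $u$. Note that $s_t\le w_t\le W$ for all $t$.

**Step 1: The loss up to time $t_0$.** Let $a_0$ minimize $w$ for $U_{t_0}$. By induction and (1), the input points below $v_{t_0}$ have width at most $2s_{t_0}$ in direction $(a_0,1)$. A leftmost and a rightmost of these points are stored at $v_{t_0}$. One of the two, say $q$, satisfies $(a-a_0)(x_q-x_p)\ge0$. Then $\ell_q(a)-\ell_p(a)\ge\ell_q(a_0)-\ell_p(a_0)\ge-2s_{t_0}$. Hence $h_{t_0+1}\ge\omega_u(P)-2\epsilon W$.

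**Step 2: The total weight.** Phases ending by (a) have total weight at most $32s_T\le32W$. The $j$-th phase ending by (c) starts with $n_t\ge2^j$, so these phases have total weight at most $W\sum_{j\ge1}(1+j)^{-2}\le W$. The last phase has weight at most $W$.

Every other phase ends by (b). Its successor has weight at least $g_{t'}>2\mu$, whether it is wide or narrow. So a maximal run of such phases weighs at most as much as the phase that follows the run. The total weight is therefore at most $68W$.

By Lemmas 5.5 and 5.6, $\omega_u(P)-h_{T+1}\le2\epsilon W+9\cdot68\,\epsilon W=K\epsilon W$. ◀

# 6 Concluding Remarks

Deterministic mergeable kernels must grow with $n$ in every dimension $d\ge2$, and in the plane the rate is exactly $\log\log n$. For $d\ge3$ we have not determined the rate, which lies between Theorem 3.1 and Corollary 4.4. Our lower bound counts stored input points and places no bound on the spread of the input. It does not cover randomized summaries that may fail, and it remains open whether these can have size independent of $n$.

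# A Lower Bounds

## A.1 Hidden Height

Fix a mergeable $\epsilon$-kernel with $\epsilon\le1/4$, and let $k=d-1$. Write points as $(x,y)\in\mathbb{R}^k\times\mathbb{R}$, and call $y$ the *height*. Let $G$ be the group generated by the maps
$$X_\xi(x,y)=(x+\xi,y),\qquad Y_\eta(x,y)=(x,y+\eta),\qquad T_\alpha(x,y)=(x,y+\alpha\cdot x).$$
The maps $Y_\eta$ are central, and
$$T_\alpha X_\xi T_\alpha^{-1}X_\xi^{-1}=Y_{\alpha\cdot\xi}.\tag{4}$$

Hence $G$ is solvable. Every solvable group has an *invariant mean* [11]. This is a linear functional $\mathbb{E}$ on all bounded functions $f:G\to\mathbb{R}$ such that $\inf f\le\mathbb{E}f\le\sup f$, and $\mathbb{E}_gf(gh)=\mathbb{E}_gf(g)$ for every $h\in G$. No measurability is required.

▶ **Definition A.1.** A summary of $P$ with stored set $S$ *fits* $(g;D,R,\lambda)$ if

- its merge tree has depth at most $D$;
- all points of $g^{-1}P$ have $|x|\le R$;
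- all points of $g^{-1}S$ have height in $[-\lambda,0]$.

Its *excess* is the largest height in $g^{-1}P$. Let $e_{D,R,\lambda}(g)$ be the supremum of the excess over all summaries that fit, and put
$$E_D(\lambda)=\sup_{R>0,\ 0<\lambda'<\lambda}\mathbb{E}\,e_{D,R,\lambda'}.$$

The summary of the single point $g(0,0)$ fits, so (1) gives $0\le e_{D,R,\lambda}\le2\epsilon\lambda$. Thus $0\le E_D(\lambda)\le2\epsilon\lambda$. The function $e$ is nondecreasing in $D$, $R$ and $\lambda$, and $E$ is nondecreasing in $D$ and $\lambda$.

An algorithm could round heights to a grid, so that most small losses would cost it nothing. The next lemma shows that such rounding is invisible on average.

▶ **Lemma A.2.** *Let $\beta>0$ and $f=e_{D,R,\lambda'}$, where $\lambda'<\lambda$ and $\mathbb{E}f\ge E_D(\lambda)-\beta$. Then $\mathbb{E}_g|f(gY_\eta)-f(g)|\le16\beta$ for every $\eta\in\mathbb{R}$.*

**Proof.** Let $\Delta(h)=\mathbb{E}_g|f(gh)-f(g)|$. By invariance, $\Delta(h^{-1})=\Delta(h)$ and $\Delta(hh')\le\Delta(h)+\Delta(h')$. Suppose a bounded function $F$ satisfies $F(g)\ge\max\{f(gh),f(gh')\}$ for all $g$. Then $|f(gh)-f(gh')|\le2F(g)-f(gh)-f(gh')$, and so
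$$\Delta(h^{-1}h')\le2(\mathbb{E}F-\mathbb{E}f).\tag{5}$$

First take $h=\mathrm{id}$, $h'=X_\xi$ and $F=e_{D,R+|\xi|,\lambda'}$. Since $\mathbb{E}F\le E_D(\lambda)$, we get $\Delta(X_\xi)\le2\beta$ for *every* $\xi$.

Next choose $0<\theta\le\beta$ with $\lambda'+2\theta<\lambda$, and $\alpha\ne0$ with $|\alpha|R\le\theta$. Each of $h=Y_{-\theta}$ and $h'=Y_{-\theta}T_\alpha$ lowers every point with $|x|\le R$ by an amount in $[0,2\theta]$. So a summary that fits $(gh;D,R,\lambda')$ or $(gh';D,R,\lambda')$ also fits $(g;D,R,\lambda'+2\theta)$, and its excess drops by at most $2\theta$. Applying (5) with $F=e_{D,R,\lambda'+2\theta}+2\theta$ gives $\Delta(T_\alpha)\le6\beta$.

Finally, choose $\xi$ with $\alpha\cdot\xi=\eta$. By (4), $\Delta(Y_\eta)\le2\cdot6\beta+2\cdot2\beta$. ◀

## A.2 Proof of the Mergeability Lower Bound

▶ **Lemma A.3 (Lens Lemma).** *There is $c_1\in(0,1]$, depending only on $d$, with the following property. Let $L,M\ge1$ be integers and $D'=D+\lceil\log(LM)\rceil$. Suppose every summary of depth at most $D'$ stores at most $LM/2$ points. Then for each $\lambda\ge1$ there is $j\in\{1,\dots,L\}$ with*
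$$E_{D'}(\lambda+2\cdot4^{-j})\ge E_D(\lambda-2\cdot4^{-j})+c_14^{-j}M^{-2/k}.$$

**Proof. Step 1: The chords.** For $j=1,\dots,L$, pack $M$ disjoint open balls of radius $c_02^{-j}M^{-1/k}$ into the shell $2^{-j-1}<|x|<2^{-j}$ in $\mathbb{R}^k$. Here $c_0\in(0,1]$ depends only on $k$. Let $Z$ be the set of all $LM$ centers, and let $r_z<|z|$ be the radius of the ball at $z$.

Fix $0<\beta<\frac12\min_zr_z^2$. For each $z$, choose $f_z=e_{D,R,\lambda_z}$ with
$$\lambda_z<\lambda-2|z|^2\qquad\text{and}\qquad\mathbb{E}f_z\ge E_D(\lambda-2|z|^2)-\beta.$$
By monotonicity, one $R$ serves for all $z$. Choose $\Lambda\ge R$ so large that, for all $z\in Z$, the bound $|x-z|\le R/\Lambda$ implies $|x|\le1$, $|x-z|^2\le\beta$ and $2|x|^2\le2|z|^2+\beta$.

Define $h_z\in G$ by $h_z(x,y)=(x+\Lambda z,\ y-|z|^2-2z\cdot x/\Lambda)$. The point $h_z^{-1}(\Lambda x,y)$ has horizontal part $\Lambda(x-z)$ and height
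$$H_z(x,y)=y+|x|^2-|x-z|^2.$$

**Step 2: The merge.** Fix $g\in G$. For each $z$, pick a summary that fits $(gh_z;D,R,\lambda_z)$ with excess at least $f_z(gh_z)-\beta$. Merge these summaries along a balanced tree. The result has depth at most $D'$. Let $P$ be its input and $S$ its stored set.

Every point $(\Lambda x,y)$ of $g^{-1}P$ has $|x|\le1$. If it lies in $g^{-1}S$, then it was stored by one of the merged summaries. So $|x-z'|\le R/\Lambda$ and $-\lambda_{z'}\le H_{z'}(x,y)\le0$ for some $z'\in Z$. By the choice of $\Lambda$, the point lies in the lens
$$|x|^2-\lambda-\beta\le y\le\beta-|x|^2.$$
Since $2|x|^2-|x-z|^2=|x+z|^2-2|z|^2$, it follows that for *every* $z\in Z$,
$$-\lambda-2|z|^2-\beta\le H_z(x,y)\le\beta-|x-z|^2.\tag{6}$$

Let $\chi_z(g)=1$ if all points $(\Lambda x,y)$ of $g^{-1}S$ have $|x-z|\ge r_z$, and let $\chi_z(g)=0$ otherwise. The balls are disjoint and $|S|\le LM/2$, so $\sum_z\chi_z(g)\ge LM/2$ for every $g$. Hence some $z$ has $\mathbb{E}\chi_z\ge1/2$. Fix this $z$.

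**Step 3: The gain.** Put $\eta=\beta-r_z^2$ and $\lambda^*=\lambda+2|z|^2+2\beta-r_z^2$. Then $\lambda_z<\lambda^*<\lambda+2|z|^2$. Let $F=e_{D',2\Lambda,\lambda^*}$, so that $F\ge f_z$ everywhere.

If $\chi_z(g)=1$, then by (6) the merged summary fits $(gh_zY_\eta;D',2\Lambda,\lambda^*)$. Its input contains that of the summary picked for $z$, so its excess is at least $f_z(gh_z)-\beta-\eta$. If $\chi_z(g)=0$, we use $F\ge f_z$. In both cases,
$$F(gh_zY_\eta)\ge f_z(gh_z)+r_z^2\chi_z(g)-2\beta-|f_z(gh_zY_\eta)-f_z(gh_z)|.$$
Taking means and applying Lemma A.2 gives
$$E_{D'}(\lambda+2|z|^2)\ge E_D(\lambda-2|z|^2)+r_z^2/2-19\beta.$$

Let $\beta\to0$ along a sequence on which $z$ is constant, and let $j$ be the index of the shell containing $z$. Since $|z|^2\le4^{-j}$, monotonicity gives the claim with $c_1=c_0^2/2$. ◀

**Proof of Theorem 3.1.** Set
$$M=\Big\lfloor\Big(\frac{c_1}{121\epsilon}\Big)^{k/2}\Big\rfloor,\qquad L=\Big\lfloor\log_8\frac{\log n}{3d\log(1/\epsilon)}\Big\rfloor.$$
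Both are at least 1 when $c$ is small. Let $T=3\cdot4^L$ and $D_t=t\lceil\log(LM)\rceil$. Since $\lceil\log(LM)\rceil\le2^Ld\log(1/\epsilon)$, we have $D_T\le\log n$. It suffices to derive a contradiction from the assumption that all summaries of depth at most $D_T$ store at most $LM/2$ points.

Let $\Gamma=4^{-L}\mathbb{Z}\cap[\frac12,\frac52]$. Then $|\Gamma|\le T$, and $0\le E_D\le5\epsilon$ on $\Gamma$. By telescoping, some $0\le t<T$ satisfies
$$\sum_{\lambda\in\Gamma}\big(E_{D_{t+1}}(\lambda)-E_{D_t}(\lambda)\big)\le5\epsilon.\tag{7}$$

For each $\lambda\in\Gamma\cap[1,2]$, Lemma A.3 gives an interval $[a,b]$ centered at $\lambda$, with distinct endpoints in $\Gamma$, such that
$$E_{D_{t+1}}(b)-E_{D_t}(a)\ge\tfrac14c_1M^{-2/k}(b-a).$$
These intervals cover $[1,2]$. Choosing greedily by decreasing length gives a disjoint subfamily of total length at least $1/3$.

Sum the inequality over this subfamily. The differences $E_{D_t}(b)-E_{D_t}(a)$ add up to at most $5\epsilon$ by monotonicity. The differences $E_{D_{t+1}}(b)-E_{D_t}(b)$ add up to at most $5\epsilon$ by (7). Therefore $c_1M^{-2/k}\le120\epsilon$, which contradicts the choice of $M$. ◀

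# B Proofs Deferred from the Streaming Section

**Proof of Lemma 4.1.** First consider points $(x,y)$ with $|x_i|\le X_i$ and directions $(a,1)$ with $|a_i|\le A_i$, for $1\le i<d$. Put $\lambda_i=A_i/X_i$ and $\tau_i=\sqrt{\epsilon\lambda_i}$. Use the functions
$$\phi_b(x,y)=y+b\cdot x-\sum_i\lambda_ix_i^2,\qquad b_i\in\tau_i\mathbb{Z}\cap[-3A_i,3A_i].$$
There are at most $\prod_i(1+6\sqrt{A_iX_i/\epsilon})$ of them.

Let $p=(x,y)$ maximize the direction $(a,1)$. Choose $b$ so that $e_i=b_i-a_i-2\lambda_ix_i$ satisfies $|e_i|\le\tau_i$ for all $i$. Let $q=(x+v,y')$ maximize $\phi_b$. Then
$$0\le\phi_b(q)-\phi_b(p)=(a,1)\cdot(q-p)+\sum_i(e_iv_i-\lambda_iv_i^2).$$
Each summand is at most $\tau_i^2/(4\lambda_i)=\epsilon/4$, so the loss is at most $d\epsilon$.

Now let $\|u\|_\infty=1$ and $\rho=\sqrt\eta\ge\epsilon$. There are two cases.

- If $|u_i|<\rho$ for all $i<d$, then $|u_d|=1$. Take $y=\pm p_d$, $A_i=\rho$ and $X_i=1$.
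- Otherwise, choose $m<d$ maximizing $|u_m|$, so that $\rho\le|u_m|\le1$. Take $y=\pm p_m$ and use the direction $u/|u_m|$. The thin coordinate has $A_iX_i=\eta/\rho=\rho$, and the other $d-2$ coordinates have $A_iX_i=1$.

This uses $2d$ families, each of size $O(\eta^{1/4}\epsilon^{-(d-1)/2})$. ◀

# C Proofs Deferred from the 2D Section

**Proof of Lemma 5.3.** For each active box, fix $a$ satisfying (3), and let $\varphi=\ell_p-\ell_q$. This affine function satisfies $\varphi\le w$ everywhere, and its slope divided by $\sigma$ lies in $[\frac14,4]$. We count the boxes with $\sigma>0$, as the other case is symmetric. Let $L=\log\frac2{\epsilon\delta}$.

**Step 1: Each of $\gamma$ and $\sigma$ ranges over $O(L)$ consecutive powers of 2.** For $\gamma$ this holds by definition. Let $X$ be the horizontal extent of $U$, so that $\sigma\le4X$. Let $a_0$ minimize $w$. Evaluating a leftmost and a rightmost point at $a$ and $a_0$ gives
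$$|a-a_0|X\le w(a)+w(a_0)\le2s+16\gamma\le48\gamma/(\epsilon\delta).$$
Also $\gamma/2\le\varphi(a)-\varphi(a_0)\le4\sigma|a-a_0|$. Hence $\sigma\ge\epsilon\delta X/384$.

**Step 2: There are $O(L)$ shapes.** Consider a second active box, whose data we mark with primes. We have $\varphi'(a)-\varphi'(a')\le w(a)-s\le16\gamma$, so
$$a-a'\le64\gamma/\sigma'.\tag{8}$$
If $\gamma'\le\gamma/64$, then $\varphi(a)-\varphi(a')\ge\gamma/2-16\gamma'\ge\gamma/4$, so $a-a'\ge\gamma/(16\sigma)$. With (8), this gives $\sigma'\le1024\sigma$. Thus only $O(1)$ shapes of active boxes share a value of $\gamma\sigma$. By Step 1, this product takes $O(L)$ values.

**Step 3: Each shape has $O(1)$ active boxes.** For two boxes of the same shape, (8) gives $|a-a'|\le64r$. So $\alpha$ takes $O(1)$ values. Suppose the two boxes also share $\alpha$. Then $\varphi'(a)\ge\varphi'(a')-4\sigma r/16\ge s$. The function $\psi=\ell_p-\ell_{q'}$ is at most $w$ everywhere, and
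$$\psi(a)=\varphi(a)+\varphi'(a)-(\ell_{p'}(a)-\ell_q(a))\ge2s-w(a)\ge s-16\gamma.$$

If $x_{p'}-x_p>136\sigma$, then $\psi$ has slope below $-132\sigma$. So $(1-\theta)\varphi+\theta\psi$ is constant for some $0<\theta<1/33$. Its value at $a$ is at least $s+\gamma/2-33\theta\gamma/2>s$, while its value at $a_0$ is at most $s$. This is a contradiction. By symmetry $|x_{p'}-x_p|\le136\sigma$, so $\xi$ takes $O(1)$ values. ◀

**Proof of Lemma 5.4.** Let $(I_i,J_j)$ and $(I_{i'},J_{j'})$ be live, with maximizers $p,p'$ and directions $a,a'$ as in Definition 5.2. Adding $\ell_p(a)\ge\ell_{p'}(a)-A$ and $\ell_{p'}(a')\ge\ell_p(a')-A$ gives
$$(a-a')(x_p-x_{p'})\ge-2A.$$
If $i-i'=j'-j\ge3$, the left side is at most $-4A$, which is impossible. So each of the fewer than $2M$ values of $i+j$ has at most three live cells. ◀

**Proof of Lemma 5.5.** **Step 1: Boxes persist.** Let $\tau\in[t,t')$ be any time with $g_\tau\ge\mu/4$. Let $p_0$ and $q_0$ maximize and minimize the direction $(a,1)$ over $U_\tau$. Then $x_{p_0}\ne x_{q_0}$, since otherwise $w_\tau\le s_\tau$. Let $B_\tau$ be the box with
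$$\gamma\le g_\tau<2\gamma,\qquad1\le(x_{p_0}-x_{q_0})/\sigma<2,\qquad a\in I,\qquad x_{p_0}\in J.$$
Then $x_{q_0}\in J'$ and $\mu/8<\gamma\le2\mu$.

We claim that $B_\tau$ is active, with (3) holding at $a$, at every time $\tau'\in[\tau,t')$. The range condition on $\gamma$ holds because $\tau>t_0$ and the phase is wide:
$$\gamma\le w_\tau<s_\tau/\epsilon\le s_{\tau'}/\epsilon,\qquad\epsilon\delta_{\tau'}s_{\tau'}\le\epsilon\delta_ts_t+\mu/32\le2\mu\le16\gamma.$$
Also $w_{\tau'}\le s_{\tau'}+2\mu\le s_{\tau'}+16\gamma$.

By induction on $\tau'$, the top and bottom were stored at all times in $[\tau,\tau')$. So the current top and bottom satisfy $\ell_p(\alpha)\ge\ell_{p_0}(\alpha)$ and $\ell_q(\alpha)\le\ell_{q_0}(\alpha)$. Moving from $\alpha$ to $a$ costs at most $|I|(|J|+|J'|)=41\gamma/256<\gamma/4$. Since $s_{\tau'}-s_\tau\le\mu/32\le\gamma/4$, we obtain
$$\ell_p(a)-\ell_q(a)\ge w_\tau-\gamma/4\ge s_\tau+3\gamma/4\ge s_{\tau'}+\gamma/2.$$
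This proves the claim.

**Step 2: A cell persists.** Apply the claim with $\tau=t$, where $\gamma>\mu/2$. It shows that $g_{\tau'}\ge\gamma/2>\mu/4$ throughout $[t,t')$. So the claim applies to every $\tau\in[t,t')$.

Choose $\tau\in[t,t')$ maximizing $h_\tau$. Consider the cell $(I_i,J_j)$ of $B_\tau$ with $a\in I_i$ and $x_{p_0}\in J_j$. At time $\tau$, its maximizer $p$ satisfies $\ell_p(\min I_i)\ge\ell_{p_0}(\min I_i)$. Whenever this inequality holds at a time $\tau'\in[\tau,t')$, we have
$$\ell_p(a)\ge h_\tau-A\ge h_{\tau'}-A.$$
So the cell is live, $p$ is stored, and the inequality holds again at the next time. It follows that $h_{t'}\ge h_\tau-A\ge h_t-\epsilon\mu$. ◀

**Proof of Lemma 5.6.** For $t<\tau<t'$ we have $n_\tau<2n_t$. Hence $v_{\tau-1}$ is the child of $v_\tau$ with strictly more input points, and its buffers are inherited. Also $\delta_\tau\ge\delta_t/4$, so
$$s_\tau\le(1+\delta_t/32)s_t\le(1+\delta_\tau)s_t.$$
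A buffer opened after time $t$ has base at least $s_t$, so at most one is opened in $(t,t')$. Therefore the buffer that receives the point $z$ at time $t$ still exists at time $\tau=t'-1$.

By Line 5, its base satisfies $b\ge s_t/(1+\delta_t)\ge s_t-\mu$. Each point it holds is the upper end of a vertical segment of length at least $b$, whose witnesses are stored at $v_\tau$. By (2), the width of these points in direction $(a,1)$ is at most
$$w_\tau-b=g_\tau+(s_\tau-s_t)+(s_t-b)\le4\mu.$$
They form an $\epsilon$-kernel of a set containing $z$, and they lie in the hull of the set stored at $v_\tau$. By (1), $h_{t'}\ge\ell_z(a)-8\epsilon\mu$. Finally, (2) at time $t$ gives $\ell_z(a)\ge h_t-g_t\ge h_t-\epsilon\mu$. ◀
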